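\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Sharp Threshold for Partial Alignment of Multiple Sparse \ER{} Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aligning several networks at once can succeed where aligning any two of them fails. We study $m$ unlabeled graphs, each of which keeps every edge of a common parent $G(n,\lambda/n)$ with probability $s$, and ask when a positive fraction of the vertices can be matched correctly. Vassaux and Massouli\'e proved that this is impossible if $\lambda s(1-(1-s)^{m-1})<1$ and conjectured that their condition is sharp. We determine the threshold for every $m$ and $s$, in terms of a finite-dimensional fixed point equation for a random partition of $\{1,\dots,m\}$. For every $m\ge3$ and $s\in(0,1)$ it lies strictly above the conjectured value, so the conjecture is false, and strictly below the threshold for two graphs. The proof computes the entropy of the observed graphs by reducing it to an optimization over partition-valued cores.
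\end{abstract}

\section{Introduction}

The same population is often recorded in several networks whose vertices carry unrelated names. Before these networks can be combined, the correspondence between their vertices must be inferred from the edges. More than two networks are available in many settings:
\begin{itemize}
\item In social network analysis, a person may have accounts on several platforms, and linking them can undo anonymization \cite{NS09}.
\item In computational biology, the protein interaction networks of several species are aligned to find proteins with a common function \cite{SXB08}.
\item In computer vision, features must be matched consistently across many views of one object \cite{PKS13}.
\end{itemize}
Such networks are usually sparse. When the average degree is bounded, a positive fraction of the vertices are isolated, and only part of the correspondence can be recovered. This leads to the following problem, studied in \cite{VM25}.

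\begin{problem}\label{prob}
Given $m$ correlated \ER{} graphs with bounded average degree and independently permuted labels, decide for which parameters a positive fraction of the vertices can be matched correctly.
\end{problem}

For two graphs, matching is possible when the correctly aligned intersection has a giant component, and impossible otherwise \cite{GML21,DD23}. For $m$ graphs, Vassaux and Massouli\'e \cite{VM25} proved impossibility when the intersection of one graph with the union of the others is subcritical. They conjectured that matching is possible when it is supercritical. We solve Problem~\ref{prob} and find a different threshold.

\subsection{Main Results}

Throughout, $m\ge2$, $\lambda>0$ and $s\in(0,1)$ are fixed and $n\to\infty$. Implicit constants may depend on $m,\lambda,s$. Logarithms are natural, and ``whp'' means with probability $1-o(1)$. A \emph{random mark} is a subset of $[m]$ that contains each element independently with probability $s$.

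\begin{definition}[Correlated \ER{} model]
Let $F\sim G(n,\lambda/n)$, and give its edges independent random marks $I_e$. Let $G_i$ consist of the edges $e$ with $i\in I_e$. Let $\sigma_1,\dots,\sigma_m$ be independent uniform permutations of $[n]$. The observation is $Y=(Y_1,\dots,Y_m)$, where $Y_i=\sigma_i(G_i)$. The latent matchings are $\pi^*_{ij}=\sigma_j\sigma_i^{-1}$.
\end{definition}

\begin{definition}[Partial alignment]
An estimator is a possibly randomized function of $Y$ that outputs maps $\hat\pi_{ij}:[n]\to[n]$. Partial alignment is
\begin{itemize}
\item \emph{possible} if, for some $c>0$ and some estimator, whp at least $cn$ labels $x$ satisfy $\hat\pi_{1j}(x)=\pi^*_{1j}(x)$ for all $j=2,\dots,m$ simultaneously;
\item \emph{impossible} if $\E|\{x:\hat\pi_{ij}(x)=\pi^*_{ij}(x)\}|=o(n)$ for every estimator and all $i\ne j$.
\end{itemize}
\end{definition}

The threshold is expressed through the lattice $\Pi$ of partitions of $[m]$. We write $P\le P'$ if $P$ refines $P'$, and $\vee,\wedge$ for join and meet. The partition into singletons is $\hat0$, and the partition with one block is $\hat1$. The rank $r(P)$ is $m$ minus the number of blocks of $P$. For $I\subseteq[m]$, the partition $Q_I$ puts the elements of $I$ together and leaves the others as singletons.

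For a probability distribution $\mu$ on $\Pi$, let $\cT\mu$ be the law of
\begin{equation}\label{eq:T}
P_*=\bigvee_{a=1}^{D}(P_a\wedge Q_{I_a}),
\end{equation}
where $D\sim\mathrm{Poi}(\lambda)$, the $P_a$ have law $\mu$, the $I_a$ are random marks, and all are independent. With independent $P\sim\mu$, $P'\sim\mu'$ and a random mark $I$, put
\[
W(\mu,\mu')=\E\, r\big((P\wedge Q_I)\vee(P'\wedge Q_I)\big),\qquad
\cB(\mu)=\frac\lambda2W(\mu,\mu)-\E\,r(P_*).
\]
Finally, define
\begin{equation}\label{eq:phi}
\varphi(\lambda,s)=\max_{\mu:\ \cT\mu=\mu}\cB(\mu),\qquad
\lambda_c(m,s)=\inf\{\lambda>0:\varphi(\lambda,s)>0\}.
\end{equation}
The fixed points form a compact set that contains the point mass at $\hat0$. Hence the maximum exists and $\varphi\ge0$.

\begin{theorem}\label{thm:main}
For every $m\ge2$ and $s\in(0,1)$, partial alignment is possible if $\lambda>\lambda_c(m,s)$. Conversely, it is impossible if $\lambda<\lambda_c(m,s)$.
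\end{theorem}

\begin{theorem}\label{thm:value}
For every $s\in(0,1)$ we have $\lambda_c(2,s)=1/s^2$, and for every $m\ge3$,
\[
\frac{1}{s\,(1-(1-s)^{m-1})}\;<\;\lambda_c(m,s)\;<\;\frac1{s^2}.
\]
Moreover, $\lambda_c(3,s)\ge0.95/s^2$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:thm}. The two ends of the displayed interval are, to our knowledge, the best earlier bounds: the left one is from \cite{VM25}, and the right one follows from \cite{DD23} by matching the graphs in pairs. Neither is sharp for any $m\ge3$, and in particular the conjecture of \cite{VM25} fails for every such $m$ and every $s\in(0,1)$.

The discrepancy can be large. For three graphs the conjectured critical value of $\lambda s^2$ is $1/(2-s)$, while the true one lies in $[0.95,1)$. Thus a third unlabeled graph always lowers the threshold, but by at most five percent.

\subsection{Related Work}

\paragraph{Alignment of two graphs.}
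Exact recovery in the correlated \ER{} model was studied in \cite{CK17,WXY22}. For partial recovery at bounded degree, sufficient conditions were given in \cite{HM23,WXY22}. The sharp converse is due to Ganassali, Massouli\'e and Lelarge \cite{GML21}, and Ding and Du \cite{DD23} proved the matching positive result using dense subgraphs of the intersection graph. Du \cite{Du25} studied the optimal recoverable fraction. The functional $\Phi$ below extends the dense subgraph criterion to $m$ graphs.

\paragraph{Multiple graphs.}
At logarithmic degree, exact recovery is governed by the intersection of one graph with the union of the others \cite{AH24}; see also \cite{RZ24}. In the Gaussian model, sharp thresholds are known for alignment \cite{VM25} and detection \cite{AH25}. Ameen and Hajek \cite{AH26} derive converse bounds by revealing the alignment of $m-1$ graphs, and they observe that the resulting bound is not sharp for Gaussian detection. Theorem~\ref{thm:value} exhibits such a loss for sparse partial alignment.

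\paragraph{Origins of the method.}
Our cores resemble the \emph{core set} of Huang and Yang \cite{HY25}, introduced for correlation detection from sampled Gaussian subgraphs; see \cite{HY26} for sampled \ER{} graphs. They overlay two matchings and split the resulting digraph \cite{HSY24} into paths and cycles. The paths contribute nothing, and what remains is a balance between the edges and the vertices of a core. We use the path and cycle decomposition to exclude false matchings.

Three further tools come from elsewhere. Comparing systems of sizes $n$ and $n+1$ is the scheme of Aizenman, Sims and Starr \cite{ASS03}. Revealing a few variables to remove correlations is the pinning method \cite{Mon08,CKPZ18}, and our use of it for $\Phi$ resembles its use for ranks of sparse matrices \cite{CEG20}. The identity \eqref{eq:area} behind our rounding lemma belongs to the theory of principal partitions \cite{Nar91} and info-clustering \cite{CAZ16}. We prove the versions that we need.

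\subsection{Contributions and Outlines}

We identify the threshold in Problem~\ref{prob} for every number of graphs and disprove the conjecture of \cite{VM25}. Along the way we obtain the Shannon entropy $H(Y)$ to leading order.

Section~\ref{sec:core} introduces cores and states the entropy formula. Sections~\ref{sec:pos} and~\ref{sec:imp} deduce the possibility and impossibility results. Section~\ref{sec:eval} explains how the threshold is evaluated, and Section~\ref{sec:future} lists remaining questions. Full proofs are in the appendices.

\section{Cores and Entropy}\label{sec:core}

Suppose that we wish to describe $Y$ briefly. Each observed edge costs about $\log n$. Declaring that two labels in different graphs belong to the same vertex also costs about $\log n$, but an edge shared between identified endpoints then needs to be described only once. For two graphs, the identified vertices form a set. For $m$ graphs, a vertex may be identified across some of the graphs only, so the set must be replaced by one partition at each vertex.

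\begin{definition}[Core and excess]
A \emph{core} of a marked graph $F$ is a family $P=(P_v)_{v\in V(F)}$ of partitions of $[m]$. Writing $Q_e=Q_{I_e}$, its \emph{excess} is
\[
\Phi_F(P)=\sum_{e=uv\in E(F)}r(P_u\wedge P_v\wedge Q_e)-\sum_{v}r(P_v).
\]
Let $\Phi^*(F)=\max_P\Phi_F(P)$. The core is \emph{consistent} if $P_u\wedge Q_e=P_v\wedge Q_e$ for every edge $e=uv$. Cores are ordered and joined coordinatewise.
\end{definition}

\subsection{The Maximal Excess}

We first relax partitions to a convex set. Let $\cK$ consist of the supermodular functions $k:2^{[m]}\to\mathbb R$ with $k(J)=0$ for $|J|\le1$ and $k(J)\le|J|-1$ for $J\neq\emptyset$. These functions are nonnegative, so $\cK$ is a polytope. For every $P\in\Pi$ it contains
\[
k_P(J)=r(P\wedge Q_J)=|J|-\#\{\text{blocks of $P$ that meet $J$}\}.
\]
The relaxation loses nothing when the functions at adjacent vertices agree on the mark of their edge.

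\begin{lemma}[Rounding]\label{lem:round}
There are partitions $P(k,t)\in\Pi$, for $k\in\cK$ and $t\in[0,1)$, with the following properties.
\begin{enumerate}
\item[(i)] If $k=\theta k_P+(1-\theta)k'$ with $k'\in\cK$ and $\theta\in[0,1]$, then $P(k,t)\ge P$ for all $t<\theta$.
\item[(ii)] For any marked graph $F$ and any $k_v\in\cK$, the cores $P(t)=(P(k_v,t))_v$ satisfy
\[
\int_0^1\Phi_F(P(t))\,dt\ge\sum_{e=uv}\frac{k_u(I_e)+k_v(I_e)}2-\sum_vk_v([m])-3m2^m\sum_{e}\delta_e,
\]
where $\delta_e=\max_{J\subseteq I_e}|k_u(J)-k_v(J)|$ for $e=uv$.
\end{enumerate}
\end{lemma}

A first consequence is that optimal cores are monotone. We say that a core is \emph{pinned on $S$} if $P_v=\hat1$ for all $v\in S$.

\begin{lemma}[Properties of the optimal core]\label{lem:mono}
Among the cores pinned on $S$, the function $\Phi_F$ has a greatest maximizer $P^S(F)$. It is consistent, and it can only increase when vertices are added to $S$ or marked edges are added to $F$.
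\end{lemma}

These two lemmas identify the quantity in \eqref{eq:phi}.

\begin{proposition}\label{prop:excess}
We have $\Phi^*(F)/n\to\varphi(\lambda,s)$ in mean and in probability.
\end{proposition}

Deleting an element from a mark lowers $\Phi^*$ by $0$ or $1$. It follows that $\varphi$ is nondecreasing in each argument and jointly continuous.

\subsection{The Entropy of the Observation}

A core $P$ induces an equivalence relation $X(P)$ on $[m]\times[n]$, in which $(i,\sigma_i(v))$ and $(j,\sigma_j(v))$ are equivalent when $i$ and $j$ share a block of $P_v$. The description discussed above gives the following bound.

\begin{lemma}\label{lem:code}
If the core $P$ is a function of the marked graph $F$, then
\[
H(X(P),Y)\le\Big(\frac{m\lambda s}{2}\,n-\E\,\Phi_F(P)\Big)\log n+O(n).
\]
\end{lemma}

The central step of the paper is that no other description of $Y$ is shorter.

\begin{proposition}\label{prop:entropy}
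We have $H(Y)=\big(\frac{m\lambda s}2-\varphi(\lambda,s)+o(1)\big)\,n\log n$.
\end{proposition}

The upper bound follows from Lemma~\ref{lem:code} and Proposition~\ref{prop:excess}. For the lower bound, write $\tau_J(v)=(\sigma_i(v))_{i\in J}$ and $\tau=\tau_{[m]}$. Let $\cM_\ell(n,p)$ be the model with parent $G(n,p)$ in which each $\sigma_i$ is uniform among the permutations fixing $1,\dots,\ell$. Up to a known relabeling, this is the original model with $\tau(1),\dots,\tau(\ell)$ revealed. Hence the entropy $h_\ell(n,p)$ of its observation is at most $h_0(n,p)$.

In $\cM_\ell(n,\lambda/n)$, let $w$ be a uniform vertex, and let $u$ be a uniform endpoint of a uniform edge $e$. (If there is no edge, take $I_e=\emptyset$.) Define
\[
b_{\ell,n}=\frac{H(\tau_{I_e}(u)\mid Y,I_e)}{\log n},\qquad c_{\ell,n}=\frac{H(\tau(w)\mid Y)}{\log n}.
\]
Both numbers lie in $[0,m]$. The next lemma bounds the growth of the entropy in terms of them, and the one after it compares them with the maximal excess.

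\begin{lemma}\label{lem:increment}
There is a constant $C$ such that, for every fixed $L\ge1$,
\[
\frac1L\sum_{\ell=0}^{L-1}\frac{h_\ell(n+1,\frac\lambda{n+1})-h_\ell(n,\frac\lambda n)}{\log n}
\ge\frac1L\sum_{\ell=0}^{L-1}\Big(m-c_{\ell,n+1}+\frac\lambda2b_{\ell,n}\Big)-\frac CL-o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:posterior}
For every fixed $\ell$, we have $m-c_{\ell,n}+\frac\lambda2b_{\ell,n}\ge\frac{m\lambda s}2-\varphi(\lambda,s)-o(1)$.
\end{lemma}

\begin{remark}
For $m\ge3$, the overlay of two alignments has nodes of degree up to $m$. Its components need not be paths or cycles, so the second moment calculation of \cite{HY25} does not carry over. Lemma~\ref{lem:posterior} extracts the core from the posterior distribution instead. The exponents of the posterior probabilities of the tuples $\tau_J(v)$ define functions close to $\cK$, and Lemma~\ref{lem:round} turns them into partitions.
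\end{remark}

\section{Possibility Results}\label{sec:pos}

Our estimator draws $(F',\sigma')$ from the conditional law of $(F,\sigma)$ given $Y$ and returns $\hat\pi_{ij}=\sigma'_j(\sigma'_i)^{-1}$.

\begin{proposition}\label{prop:pos}
If $\varphi(\lambda,s)>0$, there is $c>0$ such that whp at least $cn$ labels $x$ satisfy $\hat\pi_{1j}(x)=\pi^*_{1j}(x)$ for all $j$.
\end{proposition}

The proof, in Appendix~\ref{app:pos}, has two parts.

\paragraph{A short list of candidates.}
By Lemma~\ref{lem:code} and Proposition~\ref{prop:entropy}, a nearly optimal core has conditional entropy $o(n\log n)$ given the observation. This remains true after a small fraction of the observed edges is deleted. Hence a linear part of $\hat\pi_{1j}$ belongs to a list of $n^{o(n)}$ partial matchings determined by the surviving edges.

\paragraph{Exclusion of false candidates.}
Some parent edges lose all their copies in the deletion, and their positions are fresh randomness. The estimator maps linearly many of them to edges. By the next lemma, an incorrect candidate is too unlikely to do so.

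\begin{lemma}\label{lem:spurious}
Let $E_0$ be a fixed set of $O(n)$ pairs of $[n]$, and let $E_1$ contain each other pair independently with probability at most $\lambda/n$. Let $g$ be a fixed partial injection of $[n]$. Call $xy\in E_1$ \emph{spurious} if $g(x)g(y)$ is defined and belongs to $E_0\cup E_1$, but $g$ does not fix both $x$ and $y$. For every fixed $\epsilon>0$, the probability of at least $\epsilon n$ spurious edges is $n^{-\Omega(n)}$, uniformly in $g$.
\end{lemma}

\section{Impossibility Results}\label{sec:imp}

If an estimator matches linearly many vertices correctly, then new parent edges between these vertices need to be described in only one of two graphs. Thus successful alignment at $\lambda$ forces an entropy deficit at every larger density. Proposition~\ref{prop:entropy} rules out such a deficit below $\lambda_c$.

\begin{proposition}\label{prop:imp}
If $\varphi(\lambda',s)=0$ for some $\lambda'>\lambda$, then partial alignment is impossible at $(\lambda,s)$.
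\end{proposition}

The proof is in Appendix~\ref{app:imp}.

\section{Evaluation of the Threshold}\label{sec:eval}

To bound $\lambda_c$ from below, we show that $\cT$ has only the trivial fixed point. To bound it from above, we need a fixed point with $\cB>0$, which the following lemma produces. Write $\preceq$ for stochastic domination on $\Pi$, and let $q(\mu)$ be the probability that $1$ and $2$ share a block under $\mu$.

\begin{lemma}\label{lem:ascent}
Let $(\mu_t)$ be a continuously differentiable, stochastically increasing path with $\mu_t\preceq\cT\mu_t$. Then
\[
\frac{d}{dt}\cB(\mu_t)\ge\lambda s^2(1-s)^{m-2}\big(q(\cT\mu_t)-q(\mu_t)\big)\frac{d}{dt}q(\mu_t)\ge0.
\]
Moreover, $\varphi(\lambda,s)\ge\cB(\mu)$ whenever $\mu\preceq\cT\mu$.
\end{lemma}

At $\lambda s^2=1$ and $m=3$, such a path starts at the trivial fixed point. The reason is transitivity: a vertex identified in graphs $1,3$ through one neighbor and in graphs $2,3$ through another is also identified in graphs $1,2$.

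\begin{remark}
The core with $P_v=\hat1$ for all $v$ and Proposition~\ref{prop:excess} give the further bound
\[
\lambda_c(m,s)\le\frac{2(m-1)}{ms-1+(1-s)^m}.
\]
For fixed $m$, the right side is asymptotic to $4/(ms^2)$ as $s\to0$. So the gain from many graphs is substantial, although the gain from a third is small.
\end{remark}

\section{Future Directions and Discussions}\label{sec:future}

We have shown that the threshold for partial alignment is the point at which cores of linear excess appear, and we have expressed this point through the recursion \eqref{eq:T}. Several questions remain.
\begin{itemize}
\item \emph{The critical point.} Theorem~\ref{thm:main} does not cover $\lambda=\lambda_c$, and it does not give the optimal fraction of matched vertices. We expect this fraction to be described by a maximizing fixed point, and to jump at $\lambda_c$ when $m\ge3$.
\item \emph{Efficient algorithms.} Our estimator samples from the posterior, and we do not know how to do this efficiently. Can a polynomial-time algorithm succeed anywhere in the range $\lambda_c<\lambda<1/s^2$?
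\item \emph{A growing number of graphs.} Our constants depend exponentially on $m$. It would be useful to have estimates that allow $m$ to grow with $n$.
\end{itemize}

\appendix

\section{Proof of Theorems}\label{app:thm}

The elementary facts labeled (P1)--(P3), (E1)--(E4) and (G1)--(G3) are collected in Appendix~\ref{app:aux}.

\subsection{Proof of Theorem~\ref{thm:main}}

If $\lambda>\lambda_c$, then $\varphi(\lambda,s)>0$ by monotonicity, and Proposition~\ref{prop:pos} applies. If $\lambda<\lambda_c$, then $\varphi(\lambda',s)=0$ for $\lambda'\in(\lambda,\lambda_c)$, and Proposition~\ref{prop:imp} applies. \qed

\subsection{Proof of Theorem~\ref{thm:value}}

Write $R_a=P_a\wedge Q_{I_a}$ for the terms in \eqref{eq:T}.

\paragraph{Two graphs.}
A fixed point is given by $x=\mu(\hat1)$ with $x=1-e^{-\lambda s^2x}$. A solution $x>0$ exists exactly when $\lambda s^2>1$. Its value is $\cB=-(1-x/2)\log(1-x)-x>0$. Hence $\lambda_c(2,s)=1/s^2$.

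\paragraph{The lower bound for $m\ge3$.}
Let $\lambda_0=1/(s(1-(1-s)^{m-1}))$, and note that $\lambda_0s^2<1$. Let $\mu$ be a fixed point, and let $x_i$ be the probability that $i$ is not a singleton under $\mu$. If $i$ is not a singleton in $R_a$, then it is not a singleton in $P_a$, and $I_a$ contains $i$ and another element. Therefore
\[
x_i\le1-e^{-(\lambda/\lambda_0)x_i}.
\]
It follows that $\max_ix_i\to0$ as $\lambda\downarrow\lambda_0$, uniformly over fixed points. The same is then true of the expected number $y$ of pairs that share a block under $\mu$.

The expected number of such pairs in $R_a$ is $s^2y$. In particular, the number of $R_a\ne\hat0$ is Poisson with mean at most $\lambda s^2y$. Separating the event that this number is at least two gives
\[
y\le\lambda s^2y+m^2(\lambda s^2y)^2.
\]
For $\lambda>\lambda_0$ close enough to $\lambda_0$, this forces $y=0$. So $\varphi(\lambda,s)=0$ for some $\lambda>\lambda_0$, and $\lambda_c>\lambda_0$.

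\paragraph{The lower bound for $m=3$.}
Let $\mu$ be a nontrivial fixed point. By symmetry, assume that $\{1,2\}$ is the pair most likely to share a block. Put $q=q(\mu)>0$ and $x=1-e^{-\lambda s^2q}$. Consider the number of $R_a$ that join $1$ and $2$, the number equal to $Q_{\{1,3\}}$, and the number equal to $Q_{\{2,3\}}$. These are independent Poisson variables with means at most $\lambda s^2q$. The partition $P_*$ joins $1$ and $2$ exactly when the first is positive or both of the others are. Thus $q\le1-(1-x)(1-x^2)$, and
\[
\lambda s^2=\frac{-\log(1-x)}{q}\ge\frac{1+x/2+x^2/3}{1+x-x^2}>0.95.
\]
The last inequality is equivalent to $77x^2-27x+3>0$, which holds because $27^2<4\cdot77\cdot3$.

\paragraph{The upper bound.}
A fixed point for $m=3$ gives one for any larger $m$, with the same value, by adding singletons. So let $m=3$ and $\lambda s^2=1$. For small $t\ge0$, let $\mu_t$ give mass $t$ to each of the three partitions of rank one, mass $z=5t^2/(2(1-s))$ to $\hat1$, and the rest to $\hat0$. The number of $R_a$ equal to $\hat1$ has mean $sz=z-5t^2/2$. The number equal to a given partition of rank one has mean $t+(1-s)z=t+5t^2/2$. Consequently
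\begin{align*}
\cT\mu_t(\hat1)&=sz+3t^2+O(t^3)=z+t^2/2+O(t^3),\\
1-\cT\mu_t(\hat0)&=1-e^{-(3t+z+5t^2)}=3t+z+t^2/2+O(t^3).
\end{align*}
Symmetric laws on $\Pi$ are stochastically ordered as soon as these two probabilities are ordered, since they can be coupled with a common uniform pair. Hence, for small $t$, the path is increasing and $\mu_t\preceq\cT\mu_t$. For symmetric $\mu$ we have $q(\mu)=\frac23\mu(\hat1)+\frac13(1-\mu(\hat0))$, so $q(\cT\mu_t)-q(\mu_t)=t^2/2+O(t^3)$. Also $q(\mu_t)=t+z$ and $\cB(\mu_0)=0$. Lemma~\ref{lem:ascent} now gives $\varphi(1/s^2,s)\ge\cB(\mu_t)>0$ for small $t>0$. By continuity of $\varphi$, we obtain $\lambda_c<1/s^2$. \qed

\section{Proof of Propositions}

\subsection{Proof of Proposition~\ref{prop:excess}}

By (G3), it suffices to prove that $\E\Phi^*(F)/n\to\varphi$.

\paragraph{Lower bound.}
Fix $\mu=\cT\mu$. Given a marked rooted tree $T$, place independent partitions of law $\mu$ at the vertices of depth $d$. Compute partitions toward the root by the rule $P_v=\bigvee_w(P_w\wedge Q_{vw})$, where $w$ ranges over the children of $v$. Let $\eta_d(T)$ be the resulting law at the root. If $T$ is the marked $\mathrm{Poi}(\lambda)$ Galton--Watson tree, the fixed point equation shows that $(\eta_d(T))_d$ is a bounded martingale with mean $\mu$. Hence it converges almost surely.

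For a vertex $v$ of $F$ whose $d$-neighborhood is a tree $T_v$, let $k_v\in\cK$ be the average of $k_P$ over $P\sim\eta_d(T_v)$. For other vertices put $k_v=0$. By (G2), the mean of $k_v([m])$ tends to $\E_{P\sim\mu}\,r(P)=\E\,r(P_*)$.

In the limit, a uniform edge $e=uv$ consists of two independent trees $T,T'$ joined by an edge with a random mark $I$. The partition computed at $u$ is $P\vee(P'\wedge Q_I)$, where $P\sim\eta_d(T)$ and $P'\sim\eta_{d-1}(T')$ are independent. By (P2), its meet with $Q_I$ is
\[
(P\wedge Q_I)\vee(P'\wedge Q_I).
\]
Thus the mean of $k_u(I_e)$ tends to $W(\mu,\mu)$. The same expression holds at $v$ with the two depths exchanged. By martingale convergence, the limiting mean of $\delta_e$ tends to zero as $d\to\infty$. Lemma~\ref{lem:round}(ii) gives $\liminf\E\Phi^*(F)/n\ge\cB(\mu)$.

\paragraph{Upper bound.}
Let $o$ be the vertex $n$. Choose $\gamma=\gamma_n\to0$ so slowly that $\gamma n\to\infty$ and the ball of radius $\gamma^{-2}+1$ around $o$ is whp a tree. Let $\ell$ be uniform on $\{0,\dots,\lfloor\gamma n\rfloor-1\}$, independently of $F$, and put
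\[
S=[\ell],\qquad P=P^S(F-o),\qquad P'=P^S(F).
\]
Raising a core to $\hat1$ on $S$ loses at most $m\gamma n$, so $\Phi_F(P')\ge\Phi^*(F)-m\gamma n$. Let $N=\{w_1,\dots,w_D\}$ be the neighbors of $o$, and write $Q_a=Q_{ow_a}$.

\emph{Step 1: the two cores differ at few vertices.} The restriction of $P^{S\cup N\cup\{o\}}(F)$ to $[n-1]$ is $P^{S\cup N}(F-o)$. So Lemma~\ref{lem:mono} gives $P\le P'\le P^{S\cup N}(F-o)$ on $[n-1]$. Let $\rho(j)$ be the expected total rank of $P^{[j]}(F-o)$, extended constantly for $j\ge n-1$. It is nondecreasing and at most $mn$. Since $S\cup N$ is independent of $F-o$, the set $U=\{v\ne o:P'_v\ne P_v\}$ satisfies
\[
\E|U|\le\E[\rho(\ell+D)-\rho(\ell)]\le\frac{mn\,\E D}{\lfloor\gamma n\rfloor}=O(1/\gamma).
\]
Thus whp $|U|\le\gamma^{-2}$, and the component $U_0\cup\{o\}$ of $o$ in $F[U\cup\{o\}]$ is a tree.

\emph{Step 2: the recursion.} On this event we claim that
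\begin{equation}\label{eq:rec}
P'_o=P_*,\qquad\text{where } P_*=\bigvee_a(P_{w_a}\wedge Q_a).
\end{equation}
Consistency of $P'$ gives $P'_o\ge P_*$. Let $\tilde P$ equal $P$ on $U_0$, equal $P_*$ at $o$, and equal $P'$ elsewhere. It is pinned on $S$. Compare the edge terms of $\Phi_F(P')$ and $\Phi_F(\tilde P)$, using the consistency of $P$ and $P'$. An edge $e$ from $U_0\cup\{o\}$ to an outside vertex $v$ has the term $r(P_v\wedge Q_e)$ in both, because $v\notin U$. For an edge $e$ of the tree whose endpoint farther from $o$ is $v$, the difference is
\[
r(P'_v\wedge Q_e)-r(P_v\wedge Q_e)\le r(P'_v)-r(P_v)
\]
by (P3). Each $v\in U_0$ occurs once in this role, so
\[
0\le\Phi_F(P')-\Phi_F(\tilde P)\le r(P_*)-r(P'_o).
\]
This proves \eqref{eq:rec}.

\emph{Step 3: passage to the limit.} Let $\mu_n$ and $\mu'_n$ be the empirical distributions of $P$ and $P'$. They differ by $o(1)$ in mean, by Step 1. The unpinned vertices are exchangeable, so the law of $P'_o$ given $\mu_n'$ is within $O(\gamma)$ of $\mu_n'$. On the other hand, the law of $P_*$ given $F-o$ and $\ell$ is within $o(1)$ of $\cT\mu_n$. Hence, for every continuous $f$ and every $\xi\in\Pi$,
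\[
\E\big[f(\mu_n)\big(\mu_n(\xi)-\cT\mu_n(\xi)\big)\big]\to0.
\]
Taking $f(\mu)=\mu(\xi)-\cT\mu(\xi)$ shows that every subsequential limit in law of $\mu_n$ is supported on fixed points. By consistency, exchangeability and \eqref{eq:rec},
\[
\frac{\E\Phi_F(P')}n=\E\Big[\frac12\sum_ar(P_*\wedge Q_a)-r(P_*)\Big]+o(1)
=\E\Big[\frac\lambda2W(\cT\mu_n,\mu_n)-\sum_\xi\cT\mu_n(\xi)r(\xi)\Big]+o(1).
\]
The second equality uses (P2) and the fact that a size-biased Poisson variable is one plus a Poisson variable. The last bracket is a continuous function of $\mu_n$ that equals $\cB$ at fixed points. Hence $\limsup\E\Phi^*(F)/n\le\varphi$. \qed

\subsection{Proof of Proposition~\ref{prop:entropy}}

Only the lower bound remains. Fix $L$, multiply the inequality of Lemma~\ref{lem:increment} at size $j$ by $\log j$, and sum over $n_0\le j<n$ for a large constant $n_0$. The left side telescopes. Replacing $c_{\ell,j+1}$ by $c_{\ell,j}$ changes the right side by $O(\log n)$. Lemma~\ref{lem:posterior} therefore gives
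\[
H(Y)\ge\frac1L\sum_{\ell<L}h_\ell(n,\lambda/n)\ge\Big(\frac{m\lambda s}2-\varphi-\frac CL-o(1)\Big)n\log n.
\]
Now let $L\to\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:pos}}\label{app:pos}

\paragraph{Step 1: large partial matchings with small entropy.}
We first show the following for any parameters with $\varphi>0$. There are $\kappa>0$ and sets $K_2,\dots,K_m\subsete[n]$, determined by $F$, such that $|K_j|\ge\kappa n$ and whp the restriction of $\pi^*_{1j}$ to $\sigma_1(K_j)$ lies in a list of size $n^{o(n)}$ determined by $Y$.

For a core $P$, let $K_{ij}(P)$ be the set of vertices $v$ at which $i$ and $j$ share a block of $P_v$. Whp an optimal core has excess at least $\varphi n/2$, so linearly many edges have nontrivial partitions at both ends. By (G1), for some constant $\kappa\in(0,1)$ it has $|K_{ij}(P)|\ge\kappa n$ for some $i\ne j$. Put
\[
M_{ij}=\max\{\Phi_F(P):|K_{ij}(P)|\ge\kappa n\}.
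\]
These variables have a common law, they have variance $O(n)$ by (G3), and their maximum is whp $\Phi^*(F)$. Hence $\E M_{1j}=(\varphi+o(1))n$ for every $j$. Let $P^j$ attain $M_{1j}$, and let $K_j=K_{1j}(P^j)$. Lemma~\ref{lem:code} and Proposition~\ref{prop:entropy} give $H(X(P^j)\mid Y)=o(n\log n)$. The relation $X(P^j)$ determines the required restriction, and (E3) supplies the list.

\paragraph{Step 2: thinning.}
Choose $\delta>0$ with $\varphi((1-\delta)\lambda,(1-\delta)s)>0$. Note that $(F',\sigma',Y)$ has the same law as $(F,\sigma,Y)$. For the analysis only, make two further independent random choices.
\begin{itemize}
\item Delete each edge of each $Y_i$ with probability $\delta$, and call the result $Y^-$.
\item Declare each edge of $F'$ \emph{reserved} with probability $\delta$.
\end{itemize}
Let $F'_0$ consist of the unreserved edges of $F'$, each marked by the set of its surviving copies. Let $Y^0\subseteq Y^-$ be its observation under $\sigma'$. Then $(F'_0,\sigma',Y^0)$ follows the model with parameters $((1-\delta)\lambda,(1-\delta)s)$. Step 1 gives sets $K_j$, determined by $F'_0$, such that whp the restriction $\psi_j^0$ of $\hat\pi_{1j}$ to $\sigma'_1(K_j)$ lies in a list of size $n^{o(n)}$ determined by $Y^0$.

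Let $\Gamma$ be the graph of reserved edges whose mark in $F'$ is $[m]$. Let $K_j^+$ be the set of vertices joined to $K_j$ by an edge of $\Gamma$ whose copies in $Y_1$ and $Y_j$ both survive. Let $\psi_j$ be the restriction of $\hat\pi_{1j}$ to $\sigma_1'(K_j^+)$.

Whp $\psi_j$ lies in a list $\mathcal L_j(Y^-)$ of $n^{o(n)}$ partial injections. Indeed, by (G1) we may take the list to be empty unless $Y^-$ has $O(n)$ edges and degrees at most $\log n$. There are then $2^{O(n)}$ choices for $Y^0$, and $n^{o(n)}$ choices for $\psi_j^0$. For each $x$ in the domain of $\psi_j$, there is a neighbor $y$ of $x$ in $Y_1^-$ such that $\psi_j(x)$ is a neighbor of $\psi_j^0(y)$ in $Y_j^-$. This leaves at most $(1+\log^2n)^n$ choices for $\psi_j$.

\paragraph{Step 3: many hidden edges are mapped to edges.}
Call an edge of the true parent $F$ \emph{hidden} if it has no copy in $Y^-$. Choose a constant $d$ so large that
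\[
2m\big(1-\kappa(1-\delta)^2\big)^d\le\delta^m/2.
\]
A \emph{test edge} is an edge of $\Gamma$ whose two endpoints each have at least $d$ other edges in $\Gamma$.

Condition on $F'_0$, which we may assume has degrees at most $\log n$. The edges of $\Gamma$ then occur independently on the remaining pairs, with probability $(1+o(1))\beta/n$ for $\beta=\delta\lambda s^m$, and their copies are deleted independently. The expected number of test edges is $(\alpha+o(1))n$, where $\alpha=\frac\beta2\P(\mathrm{Poi}(\beta)\ge d)^2>0$. In the local limit at a test edge, each other edge at an endpoint leads to $K_j$ and keeps its two relevant copies with probability at least $\kappa(1-\delta)^2$, independently of the others. So the expected number of test edges with an endpoint outside $\bigcap_jK_j^+$ is at most $(\alpha\delta^m/2+o(1))n$. Changing one pair alters either count by at most a constant times one plus the degrees of its endpoints. Both counts therefore have variance $O(n)$ by the Efron--Stein inequality, and the two estimates hold whp.

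Each test edge $e$ corresponds to an edge $f=\sigma_1^{-1}\sigma'_1(e)$ of $F$, and distinct test edges correspond to distinct edges. Condition now on $(F,\sigma,F',\sigma')$ and the reservations. This determines the test edges. The corresponding edges $f$ are hidden independently, each with probability at least $\delta^m$. So whp at least $(\alpha\delta^m-o(1))n$ of them are hidden.

Combining the two estimates, whp at least $c_1n$ test edges, with $c_1=\alpha\delta^m/3$, have both endpoints in $\bigcap_jK_j^+$ and correspond to a hidden edge $f$. Put $g_j=\sigma_j^{-1}\psi_j\sigma_1$. Since $\sigma'_j(e)$ is an edge of $Y_j$, each such $f$ satisfies
\begin{equation}\label{eq:mapped}
g_j(f)\text{ is defined and is an edge of $F$, for all } j=2,\dots,m.
\end{equation}

\paragraph{Step 4: most of these edges are matched correctly.}
Condition only on $\sigma$ and on the edges of $F$ that are not hidden, together with their surviving copies. This determines $Y^-$. Every other pair is a hidden edge independently, with probability at most $\lambda/n$. Whp $O(n)$ edges have been revealed. Apply Lemma~\ref{lem:spurious} with $\epsilon=c_1/(2m)$ to all maps $\sigma_j^{-1}\psi\sigma_1$ with $\psi\in\mathcal L_j(Y^-)$. By a union bound over these $n^{o(n)}$ maps, whp each of them has fewer than $\epsilon n$ spurious edges.

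Whp the $g_j$ are among these maps. Then at least $c_1n/2$ of the edges in \eqref{eq:mapped} have both endpoints fixed by every $g_j$. By (G1), these edges have at least $cn$ endpoints $v$, for some constant $c>0$. For each of them, $x=\sigma_1(v)$ satisfies $\hat\pi_{1j}(x)=\psi_j(x)=\sigma_j(v)=\pi^*_{1j}(x)$ for all $j$. \qed

\subsection{Proof of Proposition~\ref{prop:imp}}\label{app:imp}

By symmetry, consider an estimator $\hat\pi$ of $\pi^*_{12}$. We may fix its internal randomness. Let $U$ be the set of vertices $v$ with $\hat\pi(\sigma_1(v))=\sigma_2(v)$, and suppose that $\E|U|\ge\epsilon n$ along a subsequence.

Add each non-edge of $F$ independently with probability $\theta=(\lambda'-\lambda)/(n-\lambda)$ and give it a random mark. The resulting observation $Y'$ follows the model at $\lambda'$. Let $A_i=Y'_i\setminus Y_i$. Let $Z\subseteq A_1$ consist of the copies of new edges that lie inside $U$ and whose marks contain $\{1,2\}$. By convexity,
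\[
\E|Z|\ge\theta s^2\Big(\E\binom{|U|}2-\E|E(F)|\Big)\ge c n
\]
for some $c>0$ and all large $n$ in the subsequence. Also, $\hat\pi(Z)$ is a subset of $A_2$ of size $|Z|$.

The observation $Y'$ is determined by $Y$, the sets $A_i$ for $i\ne2$, the set $Z$, and $A_2\setminus\hat\pi(Z)$. We have $H(Z\mid A_1)\le\E|A_1|\log2=O(n)$. Applying (E1) to each of the other edge sets gives
\[
H(Y')\le\Big(\frac{m\lambda's}2-c\Big)n\log n+O(n).
\]
This contradicts Proposition~\ref{prop:entropy} at $\lambda'$. \qed

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:round}}

For $k\in\cK$ and $B\subseteq[m]$ with $|B|\ge2$, define the \emph{strength}
\[
\str_k(B)=\min\frac{k(B)-\sum_{a=1}^jk(B_a)}{j-1}\ge0,
\]
where the minimum is over partitions of $B$ into $j\ge2$ nonempty parts. Let $P_J(k,t)$ be the join of the $Q_B$ over all $B\subseteq J$ with $\str_k(B)>t$. Put $P(k,t)=P_{[m]}(k,t)$. Strength is concave in $k$, and every nonsingleton block of $P$ has strength $1$ under $k_P$. This proves (i).

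We next prove that
\begin{equation}\label{eq:area}
k(J)=\int_0^1r(P_J(k,t))\,dt.
\end{equation}
Let $g(t)=\max_{\xi\le Q_J}\big(\sum_{C\in\xi}k(C)-t\,r(\xi)\big)$. This function is convex and piecewise linear, with $g(0)=k(J)$ and $g(1)=0$. Let $\xi$ be a maximizer at $t$ with as many blocks as possible. Every nonsingleton block of $\xi$ has strength greater than $t$, since otherwise it could be split without loss.

Conversely, suppose that $B\subseteq J$ has strength greater than $t$ and meets exactly the blocks $C_1,\dots,C_j$ of $\xi$, with $j\ge2$. Supermodularity gives
\[
k(B\cup C_1\cup\dots\cup C_a)-k(B\cup C_1\cup\dots\cup C_{a-1})\ge k(C_a)-k(B\cap C_a).
\]
Summing over $a$, we get
\[
k(C_1\cup\dots\cup C_j)-\sum_ak(C_a)\ge k(B)-\sum_ak(B\cap C_a)>t(j-1).
\]
Merging these blocks would improve $\xi$, which is a contradiction. Hence $\xi=P_J(k,t)$. So $g'(t)=-r(P_J(k,t))$ wherever the derivative exists, and \eqref{eq:area} follows.

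Now fix an edge $e=uv$. For $B\subseteq I_e$, the strengths of $B$ under $k_u$ and $k_v$ differ by at most $3\delta_e$. Therefore $P_{I_e}(k_u,t)=P_{I_e}(k_v,t)$ outside a set of $t$ of measure at most $3\cdot2^m\delta_e$. When they are equal, they refine $P(k_u,t)\wedge P(k_v,t)\wedge Q_e$. Applying \eqref{eq:area} with $J=I_e$ at each edge and with $J=[m]$ at each vertex proves (ii). \qed

\subsection{Proof of Lemma~\ref{lem:mono}}

Every core lies below a consistent core of at least the same excess. Indeed, suppose that $R=P_u\wedge Q_e\not\le P_v$ for an edge $e=uv$, and replace $P_v$ by $P_v\vee R$. The term of $e$ grows by $r(R)-r(P_v\wedge R)$. By (P1), this is at least $r(P_v\vee R)-r(P_v)$. No other edge term decreases. The process ends, because the total rank increases.

Let $P$ be a maximizer among cores pinned on $S$, and let $P'$ be any core pinned on $S$. We claim that
\begin{equation}\label{eq:super}
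\text{there is a core } P''\ge P\vee P'\text{ with }\Phi_F(P'')\ge\Phi_F(P').
\end{equation}
By the first paragraph, we may assume that both cores are consistent. Apply Lemma~\ref{lem:round} to $k_v=(k_{P_v}+k_{P'_v})/2$. All $\delta_e$ vanish, so
\[
\int_0^1\Phi_F(P(t))\,dt\ge\tfrac12\Phi_F(P)+\tfrac12\Phi_F(P').
\]
By (i), every $P(t)$ is pinned on $S$, so $\Phi_F(P(t))\le\Phi_F(P)$. Hence $\Phi_F(P(t))\ge\Phi_F(P')$ for some $t<1/2$. For this $t$, (i) gives $P(t)\ge P\vee P'$, which proves \eqref{eq:super}.

By \eqref{eq:super}, any two maximizers lie below a third. So there is a greatest one, and it is consistent by the first paragraph. Finally, let $S\subseteq S'$ and $F\subseteq F'$, and apply \eqref{eq:super} to $P=P^S(F)$ and $P'=P^{S'}(F')$. The core $P''$ is pinned on $S'$. The terms of the additional edges are monotone in the core, so $\Phi_{F'}(P'')\ge\Phi_{F'}(P')$. Therefore $P''=P'$, and $P\le P'$. \qed

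\subsection{Proof of Lemma~\ref{lem:code}}

Describe $X(P)$ by a spanning forest of its classes, which has $\sum_vr(P_v)$ edges on $mn$ points. For each edge $e=uv$ and each block $B\subseteq I_e$ of $P_u\wedge P_v\wedge Q_e$, record the copy of $e$ in $Y_{\min B}$ together with the tag $B$. This records $|I_e|-r(P_u\wedge P_v\wedge Q_e)$ copies of $e$. The other copies are determined by the tags and $X(P)$. In total, the forest and the recorded copies have $\sum_e|I_e|-\Phi_F(P)$ edges. Given these edges, the tags have entropy $O(n)$. Now apply (E1). \qed

\subsection{Proof of Lemma~\ref{lem:increment}}

Put $p_0=\lambda/(n+1)$ and $p_1=\lambda/n$. The models $\cM_\ell(n,p)$ with $p\in[p_0,p_1]$ are within total variation distance $o(1)$ of each other. Indeed, they agree given the number of edges, and these numbers are binomial with variances of order $n$ and means that differ by $O(1)$. By (E2), the conditional entropy of a bounded number of labels changes by $o(\log n)$ between these models. In $\cM_\ell(n,p_1)$, with a uniform vertex $w$ and an independent random mark $I$, put
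\[
a_{\ell,n}=\frac{H(\tau_I(w)\mid Y,I)}{\log n}.
\]

\paragraph{Adding a vertex.}
Let $Y^+$ be the observation in $\cM_\ell(n+1,p_0)$, and let $z$ be the tuple of labels of vertex $n+1$. Delete this vertex and, in each graph, lower every label above the deleted one by one. The result is a sample of $\cM_\ell(n,p_0)$, with observation $Y$ and tuples $\tau$. Let $N_i$ be the set of labels, in $Y_i$, of the $G_i$-neighbors of the deleted vertex, and let $N=(N_i)_i$. The variables $(Y^+,z)$ and $(Y,N,z)$ determine each other, and $z$ is independent of $(Y,N)$. Hence
\begin{equation}\label{eq:vertex}
h_\ell(n+1,p_0)-h_\ell(n,p_0)=m\log(n+1-\ell)+H(N\mid Y)-H(z\mid Y^+).
\end{equation}
By exchangeability and (E2), the last entropy is $(c_{\ell,n+1}+o(1))\log n$.

List the parent neighbors $w_1,\dots,w_D$ of the deleted vertex in random order, with marks $I_1,\dots,I_D$. The tuples $\tau_{I_i}(w_i)$ have at most $(D!)^m$ possible values given $N$, $D$ and the marks. Therefore
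\begin{equation}\label{eq:neighbors}
H(N\mid Y)\ge H\big((\tau_{I_i}(w_i))_{i\le D}\mid Y,D,I_1,\dots,I_D\big)-O(1).
\end{equation}
Given $D=d$ and the marks, the $w_i$ are uniform distinct vertices, independent of the sample. They avoid $[\ell]$ except with probability at most $d\ell/n$. By exchangeability and (E2), we may replace them by $\ell+1,\dots,\ell+d$ at an average cost of $O(1)$; the event $D>n/2$ is negligible.

In $\cM_0(n,p_0)$, let $e_j=H(\tau(j+1)\mid Y,\tau(1),\dots,\tau(j))$. By exchangeability this sequence is nonincreasing, and it lies in $[0,m\log n]$. Recall that the total correlation of several variables is the sum of their entropies minus their joint entropy. In $\cM_\ell(n,p_0)$, the total correlation of $\tau(\ell+1),\dots,\tau(\ell+d)$ given $Y$ is $\sum_{i<d}(e_\ell-e_{\ell+i})$. Its average over $\ell<L$ is at most $d^2m\log n/L$. By data processing, total correlation does not increase when each tuple is restricted to a subset of its coordinates. Since $\E D\to\lambda$ and $\E D^2=O(1)$, \eqref{eq:vertex} and \eqref{eq:neighbors} give
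\begin{equation}\label{eq:addvertex}
\frac1L\sum_{\ell<L}\frac{h_\ell(n+1,p_0)-h_\ell(n,p_0)}{\log n}
\ge\frac1L\sum_{\ell<L}\big(m+\lambda a_{\ell,n}-c_{\ell,n+1}\big)-\frac CL-o(1).
\end{equation}

\paragraph{Adding edges.}
Divide $[p_0,p_1]$ into $K$ equal intervals, with $K$ a large constant, and let $[p,p']$ be one of them. Pass from $\cM_\ell(n,p)$ to $\cM_\ell(n,p')$ by adding each non-edge with probability $(p'-p)/(1-p)$, with a random mark. Let $Y,Y'$ be the two observations. The number $M$ of added edges satisfies
\[
\P(M=1)=\frac\lambda{2K}+O(K^{-2})+o(1),\qquad\E[M\mathbf 1_{M\ge2}]=O(K^{-2}).
\]
Let $A$ list the triples $(I,\tau_I(u),\tau_I(v))$ of the added edges $uv$, in random order and with random orientations. Since $(Y,A)$ and $(Y',A)$ determine each other,
\[
H(Y')-H(Y)=H(A\mid Y)-H(A\mid Y').
\]
The number $M$ and the added marks have entropy $O(1)$. The event $M\ge2$ contributes $O(K^{-2})\log n$ to the first term.

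Condition on $M=1$. Up to $o(1)$ in total variation, the old sample keeps its law, and $u,v$ are independent uniform vertices. By subadditivity and (E2),
\[
H(A\mid Y,I,M=1)\le(2a_{\ell,n}+o(1))\log n.
\]
Given its number of edges, the new parent is a uniform graph in which the added edge is uniform. This number of edges is within $o(1)$ of $\mathrm{Bin}(\binom n2,p_1)$ in total variation. Since $A$ contains $\tau_I(u)$, (E2) gives
\[
H(A\mid Y',I,M=1)\ge(b_{\ell,n}-o(1))\log n.
\]
Sum over the $K$ intervals, let $n\to\infty$, and then let $K\to\infty$. We obtain
\begin{equation}\label{eq:addedge}
\frac{h_\ell(n,p_1)-h_\ell(n,p_0)}{\log n}\le\lambda a_{\ell,n}-\frac\lambda2b_{\ell,n}+o(1).
\end{equation}
Subtracting the average of \eqref{eq:addedge} from \eqref{eq:addvertex} cancels $a_{\ell,n}$ and proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:posterior}}

Work in $\cM_\ell(n,\lambda/n)$. Let $\nu_J$ be the conditional law of $\tau_J(w)$ given $Y$, where $w$ is a uniform vertex. Define
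\[
x_v(J)=-\frac{\log\nu_J(\tau_J(v))}{\log n}.
\]
Each single label is uniform given $Y$. Hence $x_v(J)=|J|$ for $|J|\le1$, and $x_v(J)\ge1$ for $J\ne\emptyset$.

Let $\epsilon=(\log n)^{-1/2}$. We compare the $\nu_J$ with the following boundedly many distributions on $[n]^J$, all determined by $Y$:
\begin{enumerate}
\item[(a)] the uniform distribution;
\item[(b)] for $J=A\cup B$, the distribution $\nu_A\nu_B/\nu_{A\cap B}$;
\item[(c)] the law obtained by sampling from $\nu_J$ and moving each coordinate $i\in J$ independently to a uniform neighbor in $Y_i$, with isolated labels left in place.
\end{enumerate}
Call $v$ \emph{regular} if $\nu_J(\tau_J(v))\ge n^{-\epsilon}\nu'(\tau_J(v))$ for all $J$ and all these distributions $\nu'$. By (E4), the expected number of irregular vertices is $O(n^{1-\epsilon})=o(n/\log n)$. Let $\mathcal G$ be the event that $F$ has at least $\lambda n/4$ edges and maximum degree at most $\log n$. It holds whp. Thus the expected number of edges with an irregular endpoint is $o(n)$.

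For regular $v$, comparisons (a) and (b) give
\[
x_v(J)\le|J|+\epsilon,\qquad x_v(A\cup B)+x_v(A\cap B)\le x_v(A)+x_v(B)+\epsilon.
\]
So $J\mapsto|J|-x_v(J)$ is bounded and satisfies the inequalities defining $\cK$ up to $\epsilon$. By compactness, it is uniformly within $o(1)$ of some $k_v\in\cK$. For irregular $v$, put $k_v=0$.

Suppose that $\mathcal G$ holds, that $e=uv$ has regular endpoints, and that $J\subseteq I_e$. Then $\sigma_i(u)\sigma_i(v)$ is an edge of $Y_i$ for every $i\in J$. Comparison (c) gives
\[
\nu_J(\tau_J(v))\ge n^{-\epsilon}(\log n)^{-m}\,\nu_J(\tau_J(u)),
\]
and the same holds with $u$ and $v$ exchanged. Hence $\delta_e=o(1)$ uniformly over these edges, and $\E\sum_e\delta_e=o(n)$. Let $u$ be a uniform endpoint of a uniform edge $e$. Lemma~\ref{lem:round}(ii), Proposition~\ref{prop:excess} and (G1) give
\begin{equation}\label{eq:kbound}
\frac\lambda2\E\,k_u(I_e)-\E\,k_w([m])\le\varphi+o(1).
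\end{equation}

It remains to compare these averages with the two entropies. By definition, $c_{\ell,n}=\E\,x_w([m])$. By (E4), $\P(x_w([m])>m+y)\le n^{-y}$ for $y>0$, so irregular vertices contribute $o(1)$ to this mean. Hence
\begin{equation}\label{eq:c}
c_{\ell,n}=m-\E\,k_w([m])+o(1).
\end{equation}
On $\mathcal G$, a given vertex is selected as $u$ with probability at most $2\log n/(\lambda n)$. Therefore, for every $I$ and every $y\in[n]^I$,
\[
\P\big(\mathcal G,\ I_e=I,\ \tau_I(u)=y\mid Y\big)\le\frac{2\log n}\lambda\,\nu_I(y).
\]
Taking logarithms and expectations,
\[
H\big(\mathbf 1_{\mathcal G},I_e,\tau_{I_e}(u)\mid Y\big)\ge\E[\mathbf 1_{\mathcal G}\,x_u(I_e)]\log n-O(\log\log n).
\]
The first two variables on the left have entropy $O(1)$. Since $x_u\ge0$ and $u$ is whp regular,
\begin{equation}\label{eq:b}
b_{\ell,n}\ge ms-\E\,k_u(I_e)-o(1).
\end{equation}
The lemma follows from \eqref{eq:kbound}, \eqref{eq:c} and \eqref{eq:b}. \qed

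\subsection{Proof of Lemma~\ref{lem:spurious}}

Draw an arc $f\to g(f)$ from each pair $f$ in the domain of $g$. As in \cite{HY25}, the resulting digraph consists of paths and cycles. A spurious edge $f$ is of one of two kinds.

In the first kind, $g(f)\in E_0$, or $g$ exchanges the endpoints of $f$. Only $O(n)$ pairs have one of these properties. The probability that at least $t$ of them belong to $E_1$ is at most $O(1)^t/t!$.

In the second kind, $f$ and $g(f)$ are distinct members of $E_1$. Each arc meets at most two other arcs. So $t$ edges of this kind yield $t'=\lceil t/3\rceil$ disjoint arcs whose $2t'$ ends all belong to $E_1$. This has probability at most
\[
\binom{n^2}{t'}\Big(\frac\lambda n\Big)^{2t'}\le\frac{\lambda^{2t'}}{t'!}.
\]
For $t=\lceil\epsilon n/2\rceil$, both bounds are $n^{-\Omega(n)}$. \qed

\subsection{Proof of Lemma~\ref{lem:ascent}}

Let $W_I(\xi,\xi')=r((\xi\wedge Q_I)\vee(\xi'\wedge Q_I))$, extended bilinearly to signed measures, so that $W=\E\,W_I$. In \eqref{eq:T}, the numbers of indices with given values of $(P_a,I_a)$ are independent Poisson variables. The derivative of an expectation in a Poisson mean is the expected effect of one additional point. Hence, with $P_*\sim\cT\mu_t$,
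\[
\frac d{dt}\E\,r(P_*)=\lambda\sum_\xi\dot\mu_t(\xi)\,\E\big[r(P_*\vee(\xi\wedge Q_I))-r(P_*)\big]=\lambda W(\cT\mu_t,\dot\mu_t).
\]
The second equality uses (P2) and $\sum_\xi\dot\mu_t(\xi)=0$. Thus
\[
\frac d{dt}\cB(\mu_t)=\lambda\,\E\,W_I(\mu_t-\cT\mu_t,\dot\mu_t).
\]
By (P1) and $\mu_t\preceq\cT\mu_t$, the function $\xi\mapsto W_I(\mu_t-\cT\mu_t,\xi)$ is increasing for every $I$. Since the path is stochastically increasing, every mark contributes a nonnegative amount. For $I=\{1,2\}$ and probability measures $\mu,\mu'$, we have $W_I(\mu,\mu')=1-(1-q(\mu))(1-q(\mu'))$. This mark has probability $s^2(1-s)^{m-2}$ and contributes the stated amount.

Finally, let $\mu\preceq\cT\mu$. The operator $\cT$ preserves $\preceq$, so the sequence $\cT^j\mu$ increases to a fixed point. Every $\mu'$ on the segment from $\cT^j\mu$ to $\cT^{j+1}\mu$ satisfies $\mu'\preceq\cT^{j+1}\mu\preceq\cT\mu'$. By the first part, $\cB$ does not decrease along these segments. Continuity gives $\varphi\ge\cB(\mu)$. \qed

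\section{Auxiliary Results}\label{app:aux}

\subsection{Inequalities for Partitions}

\begin{lemma}
The following hold for partitions of $[m]$ and $I\subseteq[m]$.
\begin{enumerate}
\item[(P1)] If $A\le A'$ and $B\le B'$, then $r(A'\vee B')-r(A'\vee B)\le r(A\vee B')-r(A\vee B)$.
\item[(P2)] If $R\le Q_I$, then $(P\vee R)\wedge Q_I=(P\wedge Q_I)\vee R$, and
\[
r(P\vee R)-r(P)=r((P\wedge Q_I)\vee R)-r(P\wedge Q_I).
\]
\item[(P3)] If $P\le P'$, then $r(P'\wedge Q_I)-r(P\wedge Q_I)\le r(P')-r(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (P1), pass from $B$ to $B'$ by joining one pair of elements at a time. A step that merges two blocks in the presence of $A'$ also does so in the presence of $A$. For (P2), joining with $R$ merges only blocks that meet $I$, and it merges them exactly as it merges their intersections with $I$. For (P3), merging two blocks lowers the number of blocks that meet $I$ by at most one.
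\end{proof}

\subsection{Inequalities for Entropy}

\begin{lemma}
The following hold for finitely valued random variables.
\begin{enumerate}
\item[(E1)] A random graph on a fixed set of at most $mn$ points, with $x$ edges in expectation, has entropy at most $x\log n+m^2n$.
\item[(E2)] If $(A,Z)$ and $(A',Z')$ are within total variation distance $\epsilon$, and $A,A'$ take values in a set of size $N$, then $|H(A\mid Z)-H(A'\mid Z')|\le\epsilon\log N+\log2$.
\item[(E3)] If $H(X\mid Y)=o(n\log n)$, then whp $X$ lies in a list of size $n^{o(n)}$ determined by $Y$.
\item[(E4)] Let $\nu$ be the law of $A$ given $Y$, and let $\nu'$ be any distribution determined by $Y$. Then $\P(\nu(A)<\theta\nu'(A))\le\theta$ for every $\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (E1), subadditivity and concavity bound the entropy by $x\log(em^2n^2/x)$, and $x\log(ey/x)\le y$ for $y=m^2n$. For (E2), write the two laws as mixtures with a common component of weight $1-\epsilon$. Let $H_0$ be the conditional entropy in that component. Revealing the component shows that both conditional entropies lie between $(1-\epsilon)H_0$ and $(1-\epsilon)H_0+\epsilon\log N+\log2$. For (E3), Markov's inequality shows that whp the conditional probability of the value of $X$ is at least $n^{-o(n)}$. For (E4), sum $\nu(a)\le\theta\nu'(a)$ over the values $a$ in the event.
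\end{proof}

\subsection{Facts about Sparse Random Graphs}

We use the following standard properties of the marked graph $F$.
\begin{enumerate}
\item[(G1)] The ratio $|E(F)|/n$ tends to $\lambda/2$ in mean square. Whp the maximum degree is at most $\log n$, and the sum of the squared degrees is at most a constant times $n$. By the Cauchy--Schwarz inequality, for every $c>0$ there is $c'>0$ such that whp any $cn$ edges have at least $c'n$ endpoints.
\item[(G2)] For every fixed radius, the neighborhood of a uniform vertex converges in total variation to that of the root of a $\mathrm{Poi}(\lambda)$ Galton--Watson tree with independent random marks. The neighborhood of a uniform edge converges to two independent such trees whose roots are joined by an edge with a random mark.
\item[(G3)] The maximum of $\Phi_F$ over any fixed nonempty family of cores has variance $O(n)$. Indeed, resampling one pair changes it by at most $m$, and changes it with probability at most $2\lambda/n$. The bound follows from the Efron--Stein inequality, which says that the variance of a function of independent variables is at most half the sum of the mean squared changes caused by resampling each variable.
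\end{enumerate}

\end{document}
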